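# Caloric measure has no Jones–Wolff theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badger and Genschaw asked whether caloric measure and harmonic measure have the same minimal codimension. We show that they do not. Already in one space dimension, caloric measure can have larger dimension than a stationary wall. The same construction gives an elementary proof of Wolff's theorem on harmonic measure in ℝ³, with an explicit exponent. We also show that caloric measure has codimension at least 2/3 in every dimension.

## 1. Introduction

The dimension of a measure is the least Hausdorff dimension of a set carrying it. Write $n-b_n$ for the supremum of the dimensions of harmonic measures of domains in $\mathbb R^n$.

Caloric measure is the analogue for the heat equation. Its dimension is taken in the parabolic metric $|y-y'|+|t-t'|^{1/2}$. In this metric $\mathbb R^n\times\mathbb R$ has dimension $n+2$, and a stationary wall has dimension $n+1$. Write $n+2-\beta_n$ for the supremum of the dimensions of caloric measures.

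**Known results.**

- Trivially $b_1=1$. Jones and Wolff [JW], following Makarov [M], proved $b_2=1$.
- For $n\ge3$, Bourgain [Bo] proved $b_n>0$. Colbrook and Sadeghi [CS] proved $b_3>45/49$ and $b_n>1-e^{-2}$. Independently, Badger and Jain [BJ] proved $\inf_n b_n>1-e^{-2}$.
- Wolff [W] and Lewis, Verchota and Vogel [LVV] proved $b_n<1$ for $n\ge3$. I know of no rigorous numerical lower bound for $1-b_n$. Simulations [GLFS] suggest a surface in $\mathbb R^3$ whose harmonic measure has dimension about $2.007$.
- Badger and Genschaw [BG] proved $0<\beta_n\le b_n$. They asked whether $\beta_n=b_n$ [BG, Question 6.4]. For $n=1,2$, equality would be a parabolic Jones–Wolff theorem.

**New results.** All measures below are restricted to the finite boundary.

**Theorem 1.** *For every $n\ge1$ there is a domain in $\mathbb R^n\times\mathbb R$ whose caloric measure is nonzero and vanishes on all sets of parabolic dimension at most $n+1+10^{-7}$. Moreover $\beta_n<1-10^{-7}$. In particular $\beta_1<b_1$ and $\beta_2<b_2$.*

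**Theorem 2.** *For every $n\ge3$ there is a domain in $\mathbb R^n$ whose harmonic measure is nonzero and vanishes on all sets of dimension at most $n-1+10^{-7}$. Moreover $b_n<1-10^{-7}$.*

**Theorem 3.** *$\beta_n\ge 2/3$ for every $n\ge1$.*

Theorem 1 answers the question of Badger and Genschaw in the negative. It does not decide whether equality holds for some $n\ge3$. The constants are not optimized.

**The idea.** Our construction resembles one of Binder, Glucksam, Rojas and Yampolsky [BGRY, §3.4], who hide chambers behind walls with small gaps. Such a chamber is almost invisible from outside, and the harmonic function that leaks into it is positive but very small. They use this to encode a noncomputable set, and they control the infinite construction by comparison with finite stages.

We use small apertures to create entropy. We cover each side of a wall with a perforated screen. The flux that leaks through spreads thinly over the back of the screen, and this outweighs the concentration of flux at the rims. One-sided comparison with a single finite stage then lets us repeat the operation at all scales.

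Theorem 3 is independent of this construction. It adapts the paraboloid argument of [CS, §3], using the Krylov–Tso contact map [T].

## 2. Conventions

We reverse time in the usual definition of caloric measure. Thus harmonic and caloric measure $\omega$ are the exit distributions of Brownian motion and of forward space-time Brownian motion, started at a pole $X_0$.

Let $L$ be $\Delta$ or $\Delta-\partial_t$, and let $\Gamma$ be the fundamental solution of $-L$. We use the maximum principle and the following standard facts [D]. The Green function
$$u=\Gamma(\cdot-X_0)-\Gamma*\omega$$
is, away from $X_0$, a nonnegative, locally bounded, upper semicontinuous subsolution with $Lu=\omega$. It vanishes at relative interior points of any flat stationary wall contained in the complement of the domain.

In Sections 3–6 we treat two cases together. Points are $(x,z)\in\mathbb R^m\times\mathbb R$, and dilations are $(x,z)\mapsto(r^kx,rz)$.

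| | $m$ | $k$ | $L$ | aperture $O$ | $\tau(x)$ | lattice $\mathcal L$ | cell $Z$ |
|---|---|---|---|---|---|---|---|
| (H) | 2 | 1 | $\Delta_x+\partial_z^2$ | open unit disc | $\lvert x\rvert^2-1$ | $100\mathbb Z^2$ | $[-50,50]^2$ |
| (C) | 1 | 2 | $\partial_z^2-\partial_x$ | $(-1,0)$ | $x$ | $2500\mathbb Z$ | $[-1,2499]$ |

In case (C), $x$ is time, and an aperture is a period during which the wall is absent.

Put $d\sigma=dx/|O|$. In both cases $\tau$ maps $\sigma|_{\{\tau>0\}}$ to Lebesgue measure on $(0,\infty)$. Also $Z\supset\{0<\tau<2499\}$ and $\sigma(Z)\le3184$.

## 3. One aperture

For $t>0$ let
$$g(t)=\frac1\pi\left(t^{-1/2}-\arctan t^{-1/2}\right)=\frac1{2\pi}\int_0^1\frac{\sqrt s\,ds}{\sqrt t\,(s+t)}.\tag{1}$$
The function $g$ decreases and $t^{3/2}g(t)$ increases. The integral formula and the inequality $\arctan y\ge 3y/(3+y^2)$ give
$$\frac1{3\pi\sqrt t\,(1+t)}\le g(t)\le\frac1{\pi\sqrt t\,(1+3t)}.\tag{2}$$
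Put $\gamma=g\circ\tau$ where $\tau>0$, and $\gamma=0$ elsewhere.

**Lemma 4.** *There is a function $\phi$ with $0\le\phi\le2/3$ such that, off $\partial O\times\{0\}$, it is continuous and satisfies*
$$L\phi=(2\gamma(x)-\mathbf 1_O(x))\,\delta_0(z).$$
*Moreover $\phi(x,z)\le|z|\gamma(x)$ for $x\notin\overline O$.*

*Proof.* **Case (H).** This is the classical field of a conducting plane with a circular hole [J, §3.13]. Define $\xi\ge0$ and $\nu\in[0,1]$ by $|z|=\xi\nu$ and $|x|^2=(1+\xi^2)(1-\nu^2)$. Set
$$\phi=\frac\nu\pi(1-\xi\operatorname{arccot}\xi).$$
This solves $((1+\xi^2)\phi_\xi)_\xi+((1-\nu^2)\phi_\nu)_\nu=0$, which is Laplace's equation in these coordinates.

Over $O$ we have $\phi=\phi(x,0)-|z|/2+O(z^2)$. Off $\overline O$ we have $\phi=|z|g(\xi^2)$, where $\xi^2\ge|x|^2-1$ with equality at $z=0$. The assertions follow.

**Case (C).** Let $\Gamma_s(z)=(4\pi s)^{-1/2}e^{-z^2/4s}$. Put $\phi=0$ for $x\le-1$, and
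$$\phi(x,z)=\int_0^{x+1}\Gamma_s(z)\,ds\qquad(-1\le x\le0).$$
On this interval $L\phi=-\delta_0(z)$ and $\phi\le\pi^{-1/2}$. For $x>0$, continue $\phi$ by the heat equation on each half-line, with value zero at $z=0$. By reflection and (1),
$$\phi_z(x,0+)=\int_0^1\!\int_0^\infty\frac yx\,\Gamma_x(y)\Gamma_s(y)\,dy\,ds=g(x).$$
Finally, $\phi/|z|$ is a radial solution of the heat equation in $\mathbb R^3$ with radially decreasing initial data. It is therefore largest at $z=0$. ∎

## 4. A perforated screen

Fix
$$\kappa=10^{-3},\qquad q=1+\kappa,\qquad A=1+2\cdot10^{-5}.$$
From now on, apertures and cells are the translates of $O$ and $Z$ by $\mathcal L$. Define
$$G(x)=\sum_{a\in\mathcal L}\gamma(x-a),\qquad \Phi(x,z)=z_++A\sum_{a\in\mathcal L}\phi(x-a,z).$$

On $Z$ write $G=\gamma+\gamma_1$. By (2),
$$0\le\gamma_1\le\frac{\pi^2}{3\pi}\,2499^{-3/2}<9\cdot10^{-6}.\tag{3}$$
Here we used $\sum_{j\ge1}8j(2j-1)^{-3}\le\pi^2$ in case (H), and $\sum_{j\ge1}j^{-3/2}\le\pi^2$ in case (C).

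Over an aperture, $L\Phi=(1-A+2AG)\delta_0(z)\le0$. Thus $\Phi$ is a supersolution off the closed perforated screen in $\{z=0\}$. We also have $\Phi\ge z_+$, and $\Phi(x,0)\le1$ on apertures. For $x$ outside the closed apertures,
$$\Phi(x,z)\le z_++A|z|G(x).\tag{4}$$

A solid wall would have slopes $1$ and $0$ on its two sides. The next lemma says that perforation lowers the $q$-th moment of the slopes.

**Lemma 5.**
$$\frac1{|Z|}\int_{Z\setminus O}\big[(1+AG)^q+(AG)^q\big]\,dx\le1-6\cdot10^{-8}.$$

*Proof.* By (1), $2g(t)\,dt$ is the law of $T=UY^2$, where $U$ is uniform on $(0,1)$ and $Y$ is an independent standard Cauchy variable. In particular $\int_ZG\,d\sigma=\int g=1/2$ and $\mathbb E\log T=-1$. Integrating the Poisson formula $\mathbb E\log(1+a^2Y^2)=2\log(1+a)$ over $U$ gives
$$\mathbb E\log(1+a^2T)=2(1-a^{-2})\log(1+a)+2/a-1.\tag{5}$$

Let $\Psi(y)=(1+y)^q-1+y^q$ and $E(y)=\Psi(y)-2y$. By concavity of $(1+y)^\kappa$,
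$$E(y)\le y\big[y^\kappa+q(1+y/2)^\kappa-2\big].\tag{6}$$
By (2),
$$g+\frac{g^2}4\le\Big(\frac1{2\sqrt3\,\pi}+\frac1{4\pi^2}\Big)\frac1t\le\frac1{8t}.$$
Hence $E(g)\le g\,(e^{\kappa a_1}+e^{\kappa a_2}-2)$, where
$$a_1=-\log\big(\pi\sqrt t\,(1+3t)\big),\qquad a_2=1+\tfrac12\log\Big(1+\frac1{8t}\Big).$$
We apply $e^y\le1+y+\frac12y^2e^{|y|}$ and estimate three terms.

*Main term.* Formula (5) with $a^2=3$ and $a^2=8$ gives $\mathbb Ea_1(T)<-2.139$ and $\mathbb Ea_2(T)<1.489$. So
$$\int_0^\infty g\,(a_1+a_2)\,dt<-0.325.$$

*Tail.* By (2),
$$-\int_{2499}^\infty g\,(a_1+a_2)\,dt\le\int_{2499}^\infty\frac{1.5\log t+1.25}{3\pi t^{3/2}}\,dt<0.07.$$

*Remainder.* With $v=|\log t|$ we have $|a_1|\le1.5(2+v)$ and $|a_2|\le0.6(2+v)$. By (2), the image of $g\,dt$ under $v$ has density at most $\frac4{3\pi}e^{-v/2}$. The total remainder is therefore at most
$$\frac{2.61\,\kappa^2}{2}\cdot\frac4{3\pi}\int_0^\infty(2+v)^2e^{-v/2+0.0015(2+v)}\,dv<0.025\,\kappa,$$
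since the last integral is less than $41$.

Together these give $\int_0^{2499}E(g)\,dt\le-0.23\kappa$. For $t\ge2499$ we have $g<10^{-6}$, so $E(g)\le0$ by (6). Hence $\int_ZE(\gamma)\,d\sigma\le-0.23\kappa$.

The function $E$ is convex, and $E'(y)\le\kappa(1+3y)$. Therefore
$$E(G)\le E(\gamma)+\kappa\gamma_1(1+3G).$$
Now $\int_Z\gamma_1\,d\sigma\le\int_{2499}^\infty g<0.0043$. With (3) this yields
$$\int_Z\Psi(G)\,d\sigma=1+\int_ZE(G)\,d\sigma\le1-0.225\kappa.$$

Since $\Psi'(Ay)\le A^\kappa\Psi'(y)$, we have $\Psi(Ay)\le A^q\Psi(y)$. Thus $\int_Z\Psi(AG)\,d\sigma\le1-0.2\kappa$. The expression in the lemma equals
$$1+\frac1{\sigma(Z)}\Big(\int_{Z\setminus O}\Psi(AG)\,d\sigma-1\Big)\le1-\frac{0.2\kappa}{3184}.\qquad∎$$

## 5. The self-similar set

Set
$$\eta=10^9,\quad h=10^{18},\quad \ell=10^{54},\quad\lambda=10^{-220},\quad s=(\lambda\ell)^k,\quad\delta=10^{11}s.$$
Let $P\subset\mathbb R^m$ be a closed cube of side $\ell^k$ that is a union of cells. Let $W$ be $P$ with the apertures removed. Divide $P$ into $\lambda^{-2}$ closed cubes of side $s$, called *tiles*. For a cube $Q$, write $Q^*$ for its concentric triple.

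The *children* are the following sets:

- $Q\times\{0\}$, for every tile $Q$;
- $Q\times\{\eta\}$ and $Q\times\{-\eta\}$, for every tile $Q$ that meets $W$.

For each child, take the dilation by $\lambda$, followed by a translation, that maps $P\times\{0\}$ onto it. Let $\mathcal S$ be the family of these maps and let $K$ be its attractor.

The middle children cover $P\times\{0\}$. So $K$ contains $P\times\{0\}$, and hence every child. Also $K\subset P\times[-2\eta,2\eta]$, which lies in the interior of
$$B=P^*\times[-h,h].$$
Each $S\in\mathcal S$ maps $B$ into $B$.

For a function $u\ge0$ on $B$, let $M^\pm(u)$ be its supremum on $B\cap\{\pm z\ge0\}$, and put
$$\mathcal N(u)=M^+(u)^q+M^-(u)^q.$$

**Proposition 6.** *Let $u\ge0$ be an upper semicontinuous subsolution near $B$. Suppose that it vanishes on $(\operatorname{int}P)\times\{0\}$ and on $(W\cap\operatorname{int}P)\times\{\pm\eta\}$. Then*
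$$\sum_{S\in\mathcal S}\mathcal N(u\circ S)\le(1-5.4\cdot10^{-8})\,\lambda^{q-2}\,\mathcal N(u).$$

We need two local estimates.

**Lemma 7.** *Let $u$ be a subsolution near the cylinder $\{|x-x^0|\le1,\ |z|\le1\}$, with $0\le u\le M$ on it.*

*(a) If $0<r\le1$ and $u(x,0)=0$ for $|x-x^0|\le r$, then $u(x^0,z)\le3M|z|/r$.*

*(b) In case (H), let $\Pi$ be a closed half-plane whose edge is within $2\delta$ of $x^0$. If $u(x,0)=0$ for all $x\in\Pi$ with $|x-x^0|\le1$, then $u(x^0,z)\le16M\sqrt\delta$ for $|z|\le\delta$.*

*Proof.* (a) The claim is trivial for $|z|\ge r$. For $0<|z|<r$, compare $u/M$ with the following solutions:
$$r^{-2}\big(|x-x^0|^2-2z^2+3r|z|\big)\quad\text{on }|x-x^0|\le r,\text{ in case (H)};$$
$$r^{-2}\big(x^0-x-z^2/2+3r|z|\big)\quad\text{on }x^0-r^2\le x\le x^0,\text{ in case (C)}.$$

(b) Choose coordinates with $\Pi=\{x_1\ge0\}$. Put $\zeta=x_1+iz$, with argument in $[0,2\pi]$. On the cylinder, $\operatorname{Im}\sqrt\zeta\ge|z|/(2|\zeta|^{1/2})\ge|z|/3$. The function
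$$9\operatorname{Im}\sqrt\zeta+|x-x^0|^2-2z^2$$
is therefore at least $|x-x^0|^2+|z|$. It is harmonic off $\Pi\times\{0\}$, so it dominates $u/M$. At $(x^0,z)$ it is at most $9\sqrt{3\delta}$. ∎

*Proof of Proposition 6.* Write $M^\pm=M^\pm(u)$ and $M=\max(M^+,M^-)$. We may assume $M>0$.

Let $\Sigma$ be the union of $\partial P$ and the boundaries of the apertures. Put $\rho(Q)=\operatorname{dist}(Q,\Sigma)$, using Euclidean distance in $\mathbb R^m$. We use the following count.

(∗) *For $r\ge\delta$, at most a proportion $r$ of the tiles in any cell have $\rho(Q)\le r$.*

Indeed, for $r\le1$ these tiles lie within $2r$ of $\Sigma$. That neighbourhood meets the cell in measure at most $500r\le|Z|r$.

Call a child over $Q$ a *rim child* if $\rho(Q)\le\delta$. Otherwise, call it an *edge child* if its cell is within $1000h^k$ of $\partial P$. The remaining children are *good*. Put $\theta_S=M^{-1}\sup_{S(B)}u\le1$.

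**Rim children.** By (∗) there are at most $3\delta\lambda^{-2}$ of them. In case (C), $\delta=10^{-321}$, so this number is less than $10^{-10}/\lambda$.

In case (H), $\delta=10^{-155}$. The four corner cells contain at most $12\cdot10^4\delta s^{-2}<10^{-37}/\lambda$ rim children. For any other rim child, Lemma 7(b) applies in the plane of that child at each $x^0\in Q^*$. For $\Pi$ we take either a half-plane tangent to the nearby aperture and disjoint from it, or a half-plane just inside the nearby side of $P$. Since $\lambda h\le\delta$, we get $\theta_S\le16\sqrt\delta$. Finally $48\delta^{3/2}\lambda^{-2}<2\cdot10^{-11}/\lambda$.

In both cases, therefore, $\sum_{\rm rim}\theta_S\le10^{-10}/\lambda$.

**Edge children.** Lemma 7(a) applies at each $x^0\in Q^*$ with $r_Q=\min(1,\rho(Q)/2)$. It gives $\theta_S\le3\lambda h/r_Q$. By (∗), the mean of $\mathbf 1_{\rho(Q)>\delta}/r_Q$ over the tiles of a cell is at most $3+2\log(1/\delta)<2000$. The cells in question form a proportion at most $5000h/\ell$ of all cells. Thus
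$$\sum_{\rm edge}\theta_S\le3\lambda^{-2}\cdot\frac{5000h}{\ell}\cdot3\lambda h\cdot2000<10^{-10}/\lambda.$$

Since $\mathcal N(u\circ S)\le2\theta_SM^q$ and $\lambda^{-\kappa}<2$, we obtain
$$\sum_{\rm rim,\ edge}\mathcal N(u\circ S)\le10^{-9}\lambda^{q-2}\mathcal N(u).\tag{7}$$

**Good children.** Define a solution $R$ on $P\times[0,h]$ by
$$R=2\cos(z/h)\sum_{i=1}^4e^{-d_i(x)/h}\quad\text{in case (H)},$$
$$R=2\cos(z/h)\,e^{-(x-\min P)/h^2}\quad\text{in case (C)}.$$
Here the $d_i$ are the distances to the four sides of $P$. We have $R\ge1$ on the lateral boundary in case (H), and at the initial time in case (C). Over the tripled tile of a good child, $R\le8e^{-999}<10^{-200}\lambda$.

Apply the maximum principle in $P\times[0,h]$ with $W\times\{\eta\}$ removed. It gives
$$u\le M^+\Big(\frac{\Phi(x,z-\eta)}{h-\eta}+R\Big).\tag{8}$$
Since $\Phi(x,0)\le1$ on apertures, a second application in $P\times[0,\eta]$ gives
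$$u\le M^+\Big(\frac{z}{\eta(h-\eta)}+R\Big)\qquad(0\le z\le\eta).\tag{9}$$

Consider a good child $Q\times\{\eta\}$. The cube $Q^*$ has diameter at most $5s$, and its distance from every aperture is at least $\delta/2$. So each positive function $\tau(\cdot-a)$ varies on $Q^*$ by a factor of at most $(1+10^{-10})^2$. Consequently $G$ varies there by a factor of at most $(1+10^{-10})^3$. Also $G\ge g(5000)>10^{-7}$ there, which lets us absorb $R$.

By (4) and (8), for every $x\in Q$,
$$M^+(u\circ S)\le(1+2\cdot10^{-9})\,\lambda\,(1+AG(x))\,M^+,$$
$$M^-(u\circ S)\le(1+2\cdot10^{-9})\,\lambda\,AG(x)\,M^+.$$
Raise these inequalities to the power $q$, average over $Q$, and sum. By Lemma 5, the good children at height $\eta$ contribute at most
$$(1-5.7\cdot10^{-8})\,\lambda^{q-2}(M^+)^q.$$

For a good child at height $0$, (9) gives $M^+(u\circ S)\le2\cdot10^{-9}\lambda M^+$. The upper sides of these children therefore contribute at most $2\cdot10^{-9}\lambda^{q-2}(M^+)^q$.

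The same estimates hold in $\{z\le0\}$ with $M^-$ in place of $M^+$. Adding (7) finishes the proof. ∎

## 6. Proof of Theorems 1 and 2

Choose a pole outside $B$; in case (C), choose it earlier than $B$. Let $\omega$ and $u$ be the exit distribution and Green function of the component of $K^c$ containing the pole. Since $K$ contains a wall, $\omega\ne0$.

Every point of $W\cap\operatorname{int}P$ is interior to the union of the tiles that meet $W$. So $u\circ S_w$ satisfies the hypotheses of Proposition 6 for every finite composition $S_w$ of maps in $\mathcal S$.

Define $\varepsilon_0$ by $\lambda^{\kappa\varepsilon_0}=1-5.4\cdot10^{-8}$. Since $\log(1/\lambda)<507$, we have $\varepsilon_0>10^{-7}$. Iterating the proposition gives
$$\sum_{|w|=N}\Big(\sup_{S_wB}u\Big)^q\le C\lambda^{N(q-2+\kappa\varepsilon_0)}.$$

Take a nonnegative $\chi\in C_c^\infty(\operatorname{int}B)$ equal to $1$ on $K$. In both cases, dilation by $r$ multiplies volume by $r^3$. So for $|w|=N$,
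$$\omega(S_wK)\le\int u\,L^*(\chi\circ S_w^{-1})\le C\lambda^N\sup_{S_wB}u.$$
Hence
$$\sum_{|w|=N}\omega(S_wK)^{1+\kappa}\le C\lambda^{N\kappa(2+\varepsilon_0)}.\tag{10}$$

Fix $0<d<2+\varepsilon_0$. Call $S_wK$ *heavy* if its mass exceeds $\lambda^{|w|d}$. By (10), the heavy pieces of generation $N$ have total mass at most $C\lambda^{N\kappa(2+\varepsilon_0-d)}$. This is summable in $N$. Let $F_J$ be the set of points of $K$ that lie in no heavy piece of generation at least $J$. Then $\bigcup_JF_J$ has full measure.

The walls $S_w(P\times\{0\})$ of generation $N$ are distinct cubes of a fixed grid in $x$, placed at heights in $\eta\lambda^{N-1}\mathbb Z$. So a ball of radius $\lambda^N$, parabolic in case (C), meets a bounded number of pieces of that generation. It follows that $\omega|_{F_J}$ gives mass at most $C_Jr^d$ to every ball of radius $r$. By the mass distribution principle, $\omega$ vanishes on all sets of dimension less than $2+\varepsilon_0$.

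This proves Theorem 1 for $n=1$ and Theorem 2 for $n=3$.

To add $j$ space dimensions, replace $K$ by $K\times\mathbb R^j$. Given the original path, the new coordinates of the exit point are Gaussian. The new exit distribution is therefore absolutely continuous with respect to $\omega\times\mathrm{Leb}_j$. Each measure $\omega|_{F_J}\times\mathrm{Leb}_j$ gives mass $O(r^{d+j})$ to balls of radius $r$. Both theorems follow. ∎

## 7. Proof of Theorem 3

Now write $X=(y,t)\in\mathbb R^n\times\mathbb R$ and $L=\Delta-\partial_t$. Balls are parabolic. Suppose a caloric measure $\omega$ has dimension greater than $n+\alpha$, where $0<\alpha<2$. We show that $\alpha\le4/3$.

There is a compact boundary set $F$, later than the pole, with $\omega(F)>0$ and
$$\omega(B(X,r))\le Cr^{n+\alpha}\qquad(X\in F,\ r>0).\tag{11}$$

**Step 1: decay of the Green function.** We first argue as in [BJ, Proposition 2.1]. By (11), the function $V(X)=\int_F\Gamma(Y-X)\,d\omega(Y)$ is bounded and continuous. It solves $L^*V=0$ off $F$ and vanishes at large times. Optional stopping gives $V(X_0)=\int V\,d\omega$. By Fubini's theorem this says that $\int_Fu\,d\omega=0$. After shrinking $F$, we may assume $u=0$ on $F$.

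For $X=(y,t)\in F$ and small $R>0$, the semigroup property gives
$$\int\Gamma(y-y',R^2)\,u(y',t-R^2)\,dy'=u(X)+\int_{t'\ge t-R^2}\Gamma(X-X')\,d\omega(X')\le CR^\alpha.$$
The inequality follows by summing (11) over dyadic annuli.

Put $N=\log(1/r)$ and $R=rN$. At any point of $B(X,r)$, $u$ is at most the Gaussian average of $u(\cdot,t-R^2)$ seen from that point. On $\{|y'-y|\le RN\}$, this Gaussian kernel is at most a constant times the one above. Its remaining mass is $O(e^{-cN^2})$, and $u(\cdot,t-R^2)$ is uniformly bounded. Hence
$$u\le C(rN)^\alpha\quad\text{on }B(X,r),\qquad X\in F.\tag{12}$$

**Step 2: two entropy estimates.** Fix $\varepsilon\in(0,1)$. Choose a bounded open set $U\supset F$, with closure later than the pole, such that $\omega(U\setminus F)<\varepsilon$. Let $\psi=\chi^2$, where $\chi\in C_c^\infty(U)$, $0\le\chi\le1$, and $\chi=1$ near $F$. Constants below do not depend on $r$.

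Let $\varphi_r$ be a parabolic mollifier supported in $B(0,r/2)$. On $U$ put
$$v=u*\varphi_r+r^2,\qquad f=Lv=\omega*\varphi_r,\qquad I=|\nabla v|^2/v.$$
Then $v\le C$. Also $\int_U|\nabla v|^2\le C$, because $L(v^2)\ge2|\nabla v|^2$ near $\overline U$.

Integrate the identity $L(v\log v-v)=f\log v+I$ against $\psi$. By (12), as $r\to0$,
$$\int\psi I\ge(\alpha\,\omega(F)-o(1))N.\tag{13}$$
We have $f\le Cr^{\alpha-2}$ within $r/2$ of $F$, and $f\le Cr^{-n-2}$ everywhere. Therefore
$$\int\psi f\log f\le\big((2-\alpha)\,\omega(F)+(n+2)\varepsilon\big)N+C.\tag{14}$$

**Step 3: contact with paraboloids.** Let $a_0\ge1$ be a large constant, and put
$$\Lambda=\max\{a_0,\ I/2,\ \lambda_{\max}(D_y^2v),\ -v_t\}.$$
Fix $a\ge a_0$ and $(y_1,t_1)\in\operatorname{supp}\psi$. Consider the points of $U$ where $t\le t_1$ and
$$v(y,t)\ge a\big(\tfrac12|y-y_1|^2+t_1-t\big).$$
They form a nonempty set within $O(a^{-1/2})$ of $(y_1,t_1)$, which is compact if $a_0$ is large enough.

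At an earliest such point, equality holds, $\nabla v=a(y-y_1)$, all eigenvalues of $D_y^2v$ are at most $a$, and $v_t\ge-a$. The condition $t\le t_1$ gives $I\le2a$. Thus the map
$$T_a(y,t)=\Big(y-\frac{\nabla v}a,\ t+\frac va-\frac{|\nabla v|^2}{2a^2}\Big)$$
sends $\{\Lambda\le a\}$ onto a set containing $\operatorname{supp}\psi$. On $\{\Lambda\le a\}$ its Jacobian satisfies
$$0\le J_a=(1+v_t/a)\det(\mathrm{Id}-D_y^2v/a)\le e^{-f/a}.$$

Put $E_a=1-\mathbf 1_{\Lambda\le a}J_a\in[0,1]$. The area formula gives $\int\psi\le\int_U(1-E_a)\,\psi\circ T_a$. On $\{\Lambda\le a\}$,
$$\psi\circ T_a=\psi+a^{-1}(\psi_tv-\nabla\psi\cdot\nabla v)+O\big(a^{-2}(1+|\nabla v|^2)\big).$$
Moreover $\int(\psi_tv-\nabla\psi\cdot\nabla v)=\int\psi f$ and $|\psi_t|+|\nabla\psi|\le C\sqrt\psi$. By the Cauchy–Schwarz inequality,
$$\int\psi E_a\le\frac1a\int\psi f+\frac Ca\Big(\int\psi E_a\Big)^{1/2}+\frac C{a^2}.$$
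This first gives $\int\psi E_a\le C/a$, and then $\int\psi\,(E_a-f/a)\le Ca^{-3/2}$.

Integrate the last inequality over $a\ge a_0$. For $a<\Lambda$ we have $E_a=1$. For $a\ge\Lambda$ we have $E_a-f/a\ge-f^2/(2a^2)$. Since $f\le(n+1)\Lambda$ and $\int\psi f\le1$, we obtain
$$\int\psi\Lambda\le\int\psi f\log\Lambda+C.$$
Now use $f\log\Lambda\le f\log(f/\varepsilon)+\varepsilon\Lambda$ and $\Lambda\ge I/2$ to get
$$\frac{1-\varepsilon}2\int\psi I\le\int\psi f\log f+C.$$

Insert (13) and (14) and divide by $N$. Let $r\to0$ and then $\varepsilon\to0$. The result is $\alpha/2\le2-\alpha$, that is, $\alpha\le4/3$. ∎
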